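\documentclass[nofootinbib,floatfix,twocolumn,a4paper,prl]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\npar}{\texttt{\#}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Master Majorana neutrino mass parametrization for arbitrary Yukawa textures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the master parametrization of Majorana neutrino mass models to Yukawa matrices in which any set of entries vanishes or takes prescribed values. The result holds for any number of mediators and for arbitrary mediator and neutrino mass matrices. It uses linear algebra, square roots and polynomials of degree at most 16 that do not depend on the scanned parameters. We prove that a random scan reaches every family of solutions, and that neither the square roots nor the polynomials can be avoided. In particular, some seesaw textures admit no parametrization by complex angles. We illustrate the method with a texture that suppresses $\mu\to e\gamma$.
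\end{abstract}
\maketitle

{\em Introduction:} A phenomenological study of a neutrino mass model starts by finding the Yukawa couplings that reproduce oscillation data. Casas and Ibarra solved this problem for the type-I seesaw~\cite{CI}. Cordero-Carri\'on, Hirsch and Vicente extended the solution to a general Majorana model by means of their master parametrization~\cite{Master,General}. More recently, the general case has been recast in terms of a single semi-orthogonal matrix~\cite{Minimal,GCI}.

These formulas treat the Yukawa matrices as unconstrained. Reference~\cite{Master} singles out symmetric matrices, antisymmetric matrices and textures as the non-trivial exceptions. The main models of the first two kinds have been solved~\cite{NST,AHN,General,Felkl,GCI}. Textures have been treated for particular patterns, mostly with two or three right-handed neutrinos~\cite{IR,Branco,Liao,Rink}. In the general parametrizations each zero becomes a nonlinear condition on the free matrices, and these conditions are left to be solved. We know of no parametrization valid for all textures.

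This letter has two aims. The first is to give such a parametrization and prove that it is complete. The second is to show that the operations it uses are necessary. The proofs are collected in the appendices. \\

{\em The master formula with textures:} The master formula of Ref.~\cite{Master} is
\begin{equation}\label{eq:master}
m=f\left(y_1^TMy_2+y_2^TM^Ty_1\right).
\end{equation}
Following Refs.~\cite{General,Minimal,GCI}, we write it as
\begin{equation}\label{eq:Y}
m=Y^T\cM Y,\quad
Y=\begin{pmatrix}y_1\\ y_2\end{pmatrix},\quad
\cM=f\begin{pmatrix}0&M\\ M^T&0\end{pmatrix}.
\end{equation}
Models with $y_1=y_2$ have instead $Y=y_1$ and $\cM=f(M+M^T)$. To cover both cases, and any sum of such contributions, we let $\cM$ be an arbitrary complex symmetric $N\times N$ matrix. The complex symmetric $3\times3$ matrix $m$ is also arbitrary. Either may be singular.

Let $Y_e,Y_\mu,Y_\tau$ be the columns of $Y$, and define the bilinear form $\ip{u}{v}=u^T\cM v$. By a {\em texture} we mean three affine subspaces $A_\alpha\subset\C^N$, of dimensions $d_\alpha$, in which the columns must lie. This includes zeros in any positions, entries fixed to non-zero values, and linear relations among the couplings of one lepton flavor. We want the set $\cS$ of all solutions of
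\begin{equation}\label{eq:system}
Y_\alpha\in A_\alpha,\qquad \ip{Y_\alpha}{Y_\beta}=m_{\alpha\beta}.
\end{equation}
This algebraic set has finitely many irreducible components. We call them {\em families}. \\

{\em The parametrization:} There are three ingredients: a formula for one column, a finite list of seeds, and a rule for combining them.

\textbf{The column formula.} Suppose that none, one or two of the other columns have been chosen. Let $F_\alpha$, $F_\alpha(Y_\beta)$ or $F_\alpha(Y_\beta,Y_\gamma)$ be the set of $Y_\alpha\in A_\alpha$ that satisfy $\ip{Y_\alpha}{Y_\alpha}=m_{\alpha\alpha}$ and have the required products with the chosen columns. The latter conditions are linear. Gaussian elimination, with a fixed pivoting rule, either shows that they are inconsistent or gives
\begin{equation}
Y_\alpha=p+\xi_1u_1+\dots+\xi_ku_k ,
\end{equation}
with linearly independent $u_j$. The remaining equation falls into one of the three cases of Tab.~\ref{tab:cases}.

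\begin{table}[t]
\centering
\begin{tabular}{|c l c c|}
\hline
Case & Condition & $Y_\alpha$ & $c$\\
\hline\hline
(a) & some $\ip{u_i}{u_j}\neq0$ & Eq.~\eqref{eq:a} & $k-1$\\
(b) & not (a), some $\ip{p}{u_j}\neq0$ & Eq.~\eqref{eq:b} & $k-1$\\
(c) & neither (a) nor (b) & all $\xi_j$ free & $k$\\
\hline
\end{tabular}
\caption{The column formula and its number $c$ of free complex parameters. Case (c) has solutions only if $\ip{p}{p}=m_{\alpha\alpha}$.}
\label{tab:cases}
\end{table}

In case (a) we may assume that $u\equiv u_k$ has $\ip{u}{u}\neq0$, after relabeling and, if needed, replacing some $u_i$ by $u_i+u_j$. With $w=p+\sum_{j<k}\xi_ju_j$, all solutions are
\begin{align}
Y_\alpha&=w+\frac{-\ip{u}{w}\pm\sqrt\Delta}{\ip{u}{u}}\,u,\label{eq:a}\\
\Delta&=\ip{u}{w}^2-\ip{u}{u}\left(\ip{w}{w}-m_{\alpha\alpha}\right).\nonumber
\end{align}
In case (b) we relabel so that $\ip{p}{u}\neq0$, and all solutions are
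\begin{equation}\label{eq:b}
Y_\alpha=w+\frac{m_{\alpha\alpha}-\ip{w}{w}}{2\ip{p}{u}}\,u .
\end{equation}
In case (c) the product $\ip{Y_\alpha}{Y_\alpha}=\ip{p}{p}$ is constant. In every case the free parameters $\xi$ range over the whole of $\C^c$. To {\em draw} a column means to pick $\xi$ from any everywhere positive probability density, and the sign at random.

Building the columns one after another is the familiar Gram--Schmidt idea. On its own it does not solve the problem. With a texture, the first columns that can be completed to a solution may form a set of measure zero, which a scan never finds. The seeds, together with a free choice of the order of the flavors, remove this obstacle.

\textbf{The seeds.} If some $F_\alpha$ is empty or finite, the list of seeds $\cL$ is empty. Otherwise, restrict the parameters of each $F_\alpha$ to a random line, $\xi=\xi^{(0)}+s\,\xi^{(1)}$. The column then runs over a curve $\Gamma_\alpha$, which is a smooth conic, a line or a pair of lines. Each irreducible piece is parametrized one-to-one by
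\begin{equation}\label{eq:conic}
Y_\alpha=\frac{P_\alpha(t_\alpha)}{r_\alpha(t_\alpha)},
\end{equation}
where $P_\alpha$ is a vector polynomial of degree at most 2, and $r_\alpha$ is either $1$ or $t_\alpha$. Indeed, in case (a) the column is an affine function of $s$ and $\sqrt\Delta$. If $\Delta$ has degree 1 in $s$, take $t=\sqrt\Delta$. If $\Delta=\kappa^2(s-s_0)^2+\Delta_0$ with $\kappa\Delta_0\neq0$, take $t=\sqrt\Delta+\kappa(s-s_0)\neq0$. All other cases give lines.

For each choice of three pieces, of which there are at most eight, define
\begin{equation}
g_{\alpha\beta}(t_\alpha,t_\beta)=\ip{P_\alpha}{P_\beta}-m_{\alpha\beta}\,r_\alpha r_\beta ,
\end{equation}
and, with an auxiliary variable $\delta$,
\begin{align}
G&=\mathrm{Res}^{2,2}_{t_\tau}\left(g_{\mu\tau}+\delta\,t_\tau^2,\;g_{\tau e}+\delta\right),\nonumber\\
\mathcal R&=\mathrm{Res}^{2,4}_{t_\mu}\left(g_{e\mu}+\delta\,t_\mu^2,\;G\right).\label{eq:res}
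\end{align}
Here $\mathrm{Res}^{i,j}$ is the Sylvester determinant for polynomials of formal degrees $i$ and $j$. Let $Q(t_e)$ be the coefficient of the lowest power of $\delta$ that occurs in $\mathcal R$. It is a non-zero polynomial of degree at most 16. The list $\cL$ consists of the columns $P_e(t)/r_e(t)$ at the roots of the polynomials $Q$ with $r_e(t)\neq0$. It is computed once for given $\cM$ and $m$.

The reduction of three biquadratic equations to degree 16 is known from kinematics and protein loop closure~\cite{Loop}. The perturbation by $\delta$ follows Canny~\cite{Canny}, and random slicing is standard in numerical algebraic geometry~\cite{SW}.

\textbf{The scan.} Each run is chosen at random to be of one of two types.
\begin{itemize}
\item \textbf{Direct run:} pick a random order $(\alpha,\beta,\gamma)$ of the flavors. Draw $Y_\alpha\in F_\alpha$, then $Y_\beta\in F_\beta(Y_\alpha)$, then $Y_\gamma\in F_\gamma(Y_\alpha,Y_\beta)$.
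\item \textbf{Seeded run:} pick $Y_e\in\cL$ at random. Draw the other two columns as above, in random order. Finally, draw a new $Y_e\in F_e(Y_\mu,Y_\tau)$.
\end{itemize}
A run is discarded if it meets an empty set. By construction, every completed run solves Eq.~\eqref{eq:system}, and every solution is the result of a direct run with suitable parameters. Our main result is that nothing remains hidden at special parameter values.

\begin{theorem}\label{th:main}
Let $\cM$, $m$ and the texture be arbitrary.

(i) Every family $Z$ of solutions is of one of two kinds. Either it is {\em mobile}: for some flavor $\alpha$, its columns $Y_\alpha$ are dense in an irreducible component of $F_\alpha$. Or it is {\em rigid}: $Z=Z_e\times Z_\mu\times Z_\tau$, with each $Z_\alpha$ of codimension one in $F_\alpha$.

(ii) For almost every choice of the three lines, the scan reaches every neighborhood in $\cS$ of every solution with non-zero probability. If there are no rigid families, direct runs suffice.

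(iii) Follow all orders, signs and seeds, drawing the continuous parameters once at each step. With probability one, some run is completed if and only if the texture can reproduce $m$.
\end{theorem}

Part (iii) is a finite viability test for any texture. The reason behind the theorem is a numerical coincidence: with three generations there are exactly as many off-diagonal entries in $m$ as there are flavors.

The first square root in a direct run can be avoided, because $F_\alpha$ is a fixed quadric or affine space and its components have rational parametrizations. This leaves two square roots that depend on the scanned parameters, and the polynomials $Q$. Neither ingredient can be dropped.

\begin{theorem}\label{th:sharp}
(i) Consider the type-I seesaw with four right-handed neutrinos in their mass basis and the texture
\begin{equation}\label{eq:tex5}
Y=\begin{pmatrix}\times&\times&\times\\ \times&0&\times\\ 0&\times&0\\ 0&0&\times\end{pmatrix}.
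\end{equation}
For generic $m$, $\cS$ is a curve of genus 5 with finitely many points removed. Any solution given by meromorphic functions on $\C^n$ is constant. So is any solution that is rational in the parameters and in a single square root of a rational function of them.

(ii) Consider six singlets, with each flavor coupled only to its own pair. For generic $\cM$ and $m$ there are 16 solutions, with 16 different columns $Y_e$. The Galois group acts on the eight pairs $\pm Y$ as $S_8$. Hence no solution can be written in radicals of the entries of $\cM$ and $m$.
\end{theorem}

Part (i) excludes every formula that is rational in a set of parameters and in their sines, cosines and exponentials. It does not matter whether the parameters are real or complex, since such a formula continues analytically. A parametrization by angles, like that of Ref.~\cite{CI}, therefore does not exist for general textures. The example also shows that the order matters. Here $F_\tau$ is a surface and $\cS$ is a curve, so a run that starts with $\tau$ fails with probability one. \\

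{\em Parameter counting:} For a given order of the flavors, $Y$ determines all the $\xi$ of a direct run, so none is redundant. When each of the six equations removes one parameter, the three columns contribute $d_\alpha-1$, $d_\beta-2$ and $d_\gamma-3$ complex numbers. With $n_0$ prescribed entries, the number of real parameters is then
\begin{equation}
\npar_{\rm free}=2(d_e+d_\mu+d_\tau-6)=6N-12-2n_0 .
\end{equation}
This agrees with the count of Ref.~\cite{Master} for $\npar_{\rm extra}=2n_0$. If an equation is redundant, the elimination step or case (c) supplies the additional parameter. \\

{\em The master and Casas-Ibarra limits:} Take unconstrained couplings, $A_\alpha=\C^N$, and $m\neq0$. There are then no rigid families. To see this, let $\mathcal G$ be the group of invertible matrices that preserve $\cM$. It acts transitively on $F_\alpha\setminus\ker\cM$, by Witt's theorem on a complement of $\ker\cM$ together with shears into $\ker\cM$. The identity component of $\mathcal G$ thus has open orbits on this set, and it maps each family to itself. Since $m\neq0$, every solution has a column outside $\ker\cM$. Hence every family is mobile.

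Direct runs therefore cover all the rank cases of Refs.~\cite{Master,General}. If $\cM=V^TDV$ and $m=U^*D_mU^\dagger$ are Takagi decompositions of invertible matrices, then
\begin{equation}
R=D^{1/2}\,V\,Y\,U\,D_m^{-1/2}
\end{equation}
satisfies $R^TR=\id_3$, and we recover Refs.~\cite{CI,Minimal,GCI}.

If one neutrino is massless, the expression $Y=V^\dagger D^{-1/2}RD_m^{1/2}U^\dagger$ has rank two and can miss solutions. For $\cM=\id_4$ and $m=\mathrm{diag}(0,m_2,m_3)$, the columns $(1,i,0,0)$, $(0,0,\sqrt{m_2},0)$ and $(0,0,0,\sqrt{m_3})$ form a solution of rank three. Reference~\cite{General} includes such solutions for independent $y_1$ and $y_2$. The column formula includes them in all models. \\

{\em Antisymmetric couplings:} Antisymmetry relates different columns, but it can also be combined with textures. In Eq.~\eqref{eq:master}, let $(y_1)_{jk}=\epsilon_{jkl}h_l$, as in the Zee model, and let $m\neq0$. We allow arbitrary homogeneous linear constraints on $h$ and, separately, on $y_2$.

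Since $y_1h=0$, one has the known condition $h^Tmh=0$~\cite{Felkl}. The allowed directions of $h$ thus form a conic, or finitely many lines or points. For a fixed direction the problem is linear. On a conic or line, write $h=\kappa\,h(t)$ with $\kappa\neq0$ and $h(t)$ of degree at most 2. Equation~\eqref{eq:master} becomes
\begin{equation}
K(t)\,\eta=m ,
\end{equation}
where $\eta$ lists the free entries of $\kappa y_2$ and $K(t)$ has degree at most 2. The columns of $K(t)$ and $m$ all lie in the five-dimensional space of symmetric matrices $m'$ with $h^Tm'h=0$. The ranks $\rho$ of $K$ and $\rho'$ of $(K|m)$ at generic $t$ therefore satisfy $\rho\le\rho'\le5$.

If $\rho'=\rho$, choose a non-zero $\rho\times\rho$ minor of $K$. Away from its zeros, Cramer's rule gives all solutions $\eta$. If $\rho'=\rho+1$, choose a non-zero $\rho'\times\rho'$ minor of $(K|m)$. Solutions then exist only at its zeros. In both cases the minor has degree at most 10. Its zeros and $t=\infty$ are treated one by one, as linear systems. This gives all solutions. \\

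{\em An application:} Consider the BNT model~\cite{BNT}, the example used in Ref.~\cite{Master}. It contains three vector-like fermion triplets $\psi_i$ and a scalar quadruplet. In the mass basis of the triplets, $M=\mathrm{diag}(\sigma_1,\sigma_2,\sigma_3)$. We absorb $\sqrt{f\sigma_i}$ into row $i$ of each Yukawa matrix, so that $m=\hat y_1^T\hat y_2+\hat y_2^T\hat y_1$.

We look for a texture that suppresses $\mu\to e$ transitions. At second order in the new Yukawa couplings, rephasing invariance of each $\psi_i$ and each lepton flavor allows only the products $(y_1)^*_{ie}(y_1)_{i\mu}$ and $(y_2)^*_{ie}(y_2)_{i\mu}$ in these amplitudes. We therefore require that no row of $y_1$ or $y_2$ couple to both $e$ and $\mu$.

Each $\psi_i$ then contributes to at most one of $m_{ee}$, $m_{\mu\mu}$ and $m_{e\mu}$. If these three entries are non-zero, all three generations are needed. Up to relabeling the generations and exchanging the third rows, the texture is
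\begin{equation}
\hat y_1=\begin{pmatrix}a_1&0&x_1\\0&a_2&x_2\\a_3&0&x_3\end{pmatrix},\quad
\hat y_2=\begin{pmatrix}b_1&0&z_1\\0&b_2&z_2\\0&b_3&z_3\end{pmatrix}.
\end{equation}
Solve for the columns in the order $(e,\mu,\tau)$. The first two give
\begin{equation}
b_1=\frac{m_{ee}}{2a_1},\quad b_2=\frac{m_{\mu\mu}}{2a_2},\quad b_3=\frac{m_{e\mu}}{a_3}.
\end{equation}
The third column obeys
\begin{align}
m_{e\tau}&=a_1z_1+b_1x_1+a_3z_3,\nonumber\\
m_{\mu\tau}&=a_2z_2+b_2x_2+b_3x_3,\nonumber\\
m_{\tau\tau}&=2(x_1z_1+x_2z_2+x_3z_3).
\end{align}
With $S=m_{e\tau}-a_3z_3$, the general solution is
\begin{align}
z_2&=\frac{m_{\mu\tau}-b_2x_2-b_3x_3}{a_2},\nonumber\\
z_1&=\frac{S\pm\sqrt{\Delta}}{2a_1},\qquad x_1=\frac{S\mp\sqrt{\Delta}}{2b_1},\\
\Delta&=S^2-m_{ee}\left(m_{\tau\tau}-2x_2z_2-2x_3z_3\right).\nonumber
\end{align}
The free parameters are the non-zero $a_1,a_2,a_3$ and the arbitrary $x_2,x_3,z_3$. These are 12 real numbers, as expected for $N=6$ and $n_0=6$. The texture thus reproduces every $m$ with $m_{ee}m_{\mu\mu}m_{e\mu}\neq0$, for any triplet masses, while $\mu\to e\gamma$ and $\mu\to3e$ have no amplitude at second order in the new Yukawa couplings. This region has real codimension 12 in the unconstrained parameter space, so a random scan of that space would not visit it. \\

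{\em Final discussion:} Textures can be imposed from the start in any model described by the master formula. One reads off $\cM$, fixes $m$ from oscillation data, computes the seeds, and applies the column formula. Theorem~\ref{th:main} guarantees that no family is missed, and it decides whether the texture can reproduce $m$ at all. Theorem~\ref{th:sharp} shows that formulas in terms of angles, or of radicals alone, cannot achieve this.

The result has some limitations. As in Ref.~\cite{Master}, $\cM$ and $m$ are inputs, so a texture that predicts relations among them has solutions only when the relations hold. The theorems assume exact arithmetic, and we have not studied numerical stability or acceptance rates. The proof is specific to three generations. Finally, apart from the antisymmetric case, we do not cover relations between different columns, such as those of non-Abelian flavor symmetries. With such relations the problem has no special structure left. If each column contains the same vector $(1,\xi)$ in a separate block, Eq.~\eqref{eq:Y} is an arbitrary system of six quadratic equations for $\xi$. \\

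{\em Appendix A: Proof of Theorem~\ref{th:main}.} Open sets refer to the usual topology. We use the following standard facts about complex varieties~\cite{Mumford}.
\begin{enumerate}
\item In an irreducible variety of dimension $d$, every component of the zero set of $l$ polynomials has dimension at least $d-l$. A proper subvariety has smaller dimension and is nowhere dense.
\item Let a polynomial map between irreducible varieties have dense image. Then the image contains the complement of a proper subvariety, and the image of any non-empty open set contains a non-empty open set.
\item A finite map sends subvarieties to subvarieties of the same dimension.
\end{enumerate}

Let $F$ be any non-empty set described by the column formula, and let $\pi:F\to\C^c$ send a column to its free parameters. This map is finite, because the eliminated coordinate obeys a monic equation. The set $F$ is a hypersurface in an affine space or the whole space. Hence each of its components has dimension $c$ and is mapped onto $\C^c$. By fact 2, {\em a draw lands in any non-empty open subset of $F$ with non-zero probability.} The fixed pivoting rule makes all choices measurable, so probabilities of successive draws can be combined by Fubini's theorem.

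\begin{lemma}\label{lem:dim}
Let $Z$ be an irreducible component of the zero set of $l\le n$ polynomials in a product $F_1\times\dots\times F_n$ of affine varieties. Then either $Z$ projects densely onto a component of some $F_j$, or $l=n$ and $Z=Z_1\times\dots\times Z_n$, with each $Z_j$ of codimension one in a component of $F_j$.
\end{lemma}

{\em Proof.} Being irreducible, $Z$ lies in a product of components $C_j$ of the $F_j$, of dimensions $c_j$. It is a component of the zero set in that product. Let $Z_j\subset C_j$ be the closure of its projection, and suppose that $Z_j\neq C_j$ for all $j$. Fact 1 and the inclusion $Z\subset\prod_jZ_j$ give
\begin{equation}
\sum_jc_j-l\le\dim Z\le\sum_j\dim Z_j\le\sum_jc_j-n .
\end{equation}
Thus $l=n$ and all these are equalities. Since $\prod_jZ_j$ is irreducible, it equals $Z$. $\square$

The set $\cS$ is cut out of $F_e\times F_\mu\times F_\tau$ by the three off-diagonal equations. Lemma~\ref{lem:dim} with $l=n=3$ proves part (i).

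\begin{lemma}\label{lem:two}
Fix $Y_\alpha\in F_\alpha$, and let $\cS(Y_\alpha)$ be the set of pairs that complete it to a solution. Drawing the other two columns in random order reaches any non-empty open set $O\subset\cS(Y_\alpha)$ with non-zero probability.
\end{lemma}

{\em Proof.} The set $\cS(Y_\alpha)$ is cut out of $F_\beta(Y_\alpha)\times F_\gamma(Y_\alpha)$ by one equation. Take a component that meets $O$. By Lemma~\ref{lem:dim} with $l=1$ and $n=2$, it projects densely onto a component of one factor, say $F_\beta(Y_\alpha)$. By fact 2, the projection of $O$ contains a non-empty open subset of $F_\beta(Y_\alpha)$, which is reached with non-zero probability. For each $Y_\beta$ in that subset, the $Y_\gamma$ with $(Y_\beta,Y_\gamma)\in O$ form a non-empty open subset of $F_\gamma(Y_\alpha,Y_\beta)$. This is again reached with non-zero probability. $\square$

\begin{lemma}\label{lem:seed}
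Each $Q$ is well defined and has degree at most 16. For almost every choice of lines, every rigid family $Z$ has a point that lies on no other family and whose column $Y_e$ is in $\cL$.
\end{lemma}

{\em Proof.} The determinant $G$ is quadratic in the coefficients of each of its two arguments. It therefore has degree at most 4 in each of $t_\mu$ and $t_e$, and its leading term in $\delta$ is $\delta^4\,\mathrm{Res}^{2,2}(t_\tau^2,1)=\delta^4$. The determinant $\mathcal R$ is quartic in the coefficients of its first argument and quadratic in those of $G$. Its degree in $t_e$ is at most $4\cdot2+2\cdot4=16$, and its leading term in $\delta$ is $\delta^{12}$. Hence $\mathcal R\neq0$ and $Q$ is well defined.

Let $Z$ be rigid, and let $c_\alpha=\dim F_\alpha\geq1$. The finite map $\Pi=\pi_e\times\pi_\mu\times\pi_\tau$ sends $Z$ onto a product of three hypersurfaces $H_\alpha\subset\C^{c_\alpha}$. A generic line meets $H_\alpha$ in a finite non-empty set. Thus $Z$ meets $\Gamma_e\times\Gamma_\mu\times\Gamma_\tau$ in a finite non-empty set.

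Let $Z'$ be the intersection of $Z$ with the other families. Then $\Pi(Z')$ has codimension at least 4 in $\C^{c_e+c_\mu+c_\tau}$. The product of the three lines has dimension 3, so a generic translate of it misses $\Pi(Z')$. The points just found therefore lie on no other family. Near each of them $\cS$ coincides with $Z$. Choosing pieces of the $\Gamma_\alpha$ through one such point, we obtain an isolated zero $t^*$ of $(g_{e\mu},g_{\mu\tau},g_{\tau e})$ in $\C^3$.

An isolated zero of three holomorphic equations in three variables persists under small perturbations, by the multidimensional Rouch\'e theorem. The three perturbed polynomials in Eq.~\eqref{eq:res} thus have a common zero $t(\delta)$ that tends to $t^*$ as $\delta\to0$. Resultants vanish at common zeros, so $\mathcal R(t_e(\delta),\delta)=0$. Dividing by the lowest power of $\delta$ in $\mathcal R$ and taking the limit gives $Q(t_e^*)=0$. There are finitely many families, so almost every choice of lines works for all of them. $\square$

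We now prove part (ii). Let $O\subset\cS$ be open and non-empty, and let $Z$ be a family that meets it.

If $Z$ is mobile for the flavor $\alpha$, the projection of $O$ contains a non-empty open subset of $F_\alpha$, by fact 2. A direct run that starts with $\alpha$ lands there with non-zero probability. For each such $Y_\alpha$, Lemma~\ref{lem:two} shows that the run ends in $O$ with non-zero probability.

If $Z$ is rigid, take the seed $Y_e^*$ of Lemma~\ref{lem:seed}. The projection of $O\cap Z$ to $Z_\mu\times Z_\tau$ is open and non-empty. Remove from it the pairs for which $(Y_e^*,Y_\mu,Y_\tau)$ lies on another family. By Lemma~\ref{lem:seed} these form a proper subvariety of $Z_\mu\times Z_\tau$, so the remainder $O'$ is non-empty. It is open in $\cS(Y_e^*)$, because $\cS$ coincides with $Z$ near the corresponding points. By Lemma~\ref{lem:two}, a seeded run reaches $O'$ with non-zero probability. For each pair in $O'$, the columns $Y_e$ that give a point of $O$ form a non-empty open subset of $F_e(Y_\mu,Y_\tau)$. The last draw lands there with non-zero probability.

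For part (iii), a completed run is a solution, so only the converse needs proof. Suppose that a variety projects densely onto a component $C$ of a set $F$. By facts 2 and 3, the points of $C$ outside its image have parameters in a null set. Since $\pi(C)=\C^c$, for almost every $\xi$ one of the signs gives a point of the image. Hence, if there is a mobile family, some first column almost surely has $\cS(Y_\alpha)\neq\emptyset$. If there is a rigid family, some seed has this property. As in Lemma~\ref{lem:two}, a component of $\cS(Y_\alpha)$ projects densely onto a component of one of the two factors. The same argument then almost surely gives a second column that can be completed, and any draw of the third column completes it. $\square$ \\

{\em Appendix B: Proof of Theorem~\ref{th:sharp}.} (i) Rescale the rows so that $\cM=\id_4$, and define
\begin{align}
x&=Y_{1e}, & z_1&=Y_{2e}, & z_2&=x\,Y_{3\mu},\nonumber\\
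z_3&=z_1Y_{4\tau}, & k&=m_{\mu\tau}/m_{e\mu}.
\end{align}
We assume $m_{e\mu}\neq0$, which forces $x\neq0$. We also assume $m_{e\tau}\neq k\,m_{ee}$, which forces $z_1\neq0$. The off-diagonal equations give
\begin{equation}
Y_{1\mu}=\frac{m_{e\mu}}{x},\quad Y_{1\tau}=kx,\quad Y_{2\tau}=\frac{m_{e\tau}-kx^2}{z_1}.
\end{equation}
The diagonal equations become
\begin{align}
z_1^2&=m_{ee}-x^2,\nonumber\\
z_2^2&=-m_{e\mu}^2+m_{\mu\mu}x^2,\label{eq:curve}\\
z_3^2&=m_{ee}m_{\tau\tau}-m_{e\tau}^2-\left(m_{\tau\tau}+k^2m_{ee}-2km_{e\tau}\right)x^2.\nonumber
\end{align}
So $\cS$ is the curve~\eqref{eq:curve} without the points where $xz_1=0$.

Write these equations as $z_j^2=a_j+b_jx^2$. For generic $m$ all $a_j$ and $b_j$ are non-zero, and the three right-hand sides are pairwise non-proportional. Indeed, $a_3b_1-a_1b_3=(km_{ee}-m_{e\tau})^2$, and $m_{\mu\mu}$ occurs only in the second equation.

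Let $X\subset\mathbb P^4$ be defined by $z_j^2=a_jx_0^2+b_jx^2$. At any point of $X$ at most one $z_j$ vanishes, and in that case $x_0x\neq0$. The Jacobian therefore has rank 3 everywhere, and $X$ is a smooth complete intersection of three quadrics. Such a curve is connected. By adjunction it has genus 5 and is canonically embedded, so it is not hyperelliptic~\cite{GH}.

Suppose that a non-constant solution is meromorphic on $\C^n$. Restricting it to a suitable complex line gives a non-constant holomorphic map $\C\to X$. The universal cover of $X$ is a disc, so this contradicts Liouville's theorem.

Suppose instead that a non-constant solution involves a single square root. Restricting it to a generic line gives a non-constant map $\phi:X'\to X$ from a smooth compact curve $X'$, on which the line parameter $s$ has degree at most 2. Consider the norm of $s-s_0$ along $\phi$, that is, the product of its values over each fiber. Its divisor is the image under $\phi$ of the divisor of $s-s_0$. For generic $s_0$ the images of the zeros and of the poles are disjoint. The norm is then a non-constant function of degree at most 2 on $X$. This is impossible on a non-hyperelliptic curve of genus 5.

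(ii) A change of basis within each pair preserves the texture and requires only square roots. We use it to bring the diagonal blocks of $\cM$ to the form $\frac12m_{\alpha\alpha}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The diagonal equations then say that the two couplings of flavor $\alpha$ are $(t_\alpha,1/t_\alpha)$. The other equations are
\begin{equation}\label{eq:sparse}
m_{\alpha\beta}=\sum_{i,j=\pm1}\cM^{\alpha\beta}_{ij}\,t_\alpha^{\,i}\,t_\beta^{\,j},\qquad\alpha\neq\beta .
\end{equation}
All 15 coefficients are independent. The three Newton polygons are squares of side 2 in the coordinate planes. By Bernstein's theorem~\cite{Bernstein}, the number of solutions is their mixed volume. This is the coefficient of $\lambda_1\lambda_2\lambda_3$ in $8(\lambda_1+\lambda_2)(\lambda_2+\lambda_3)(\lambda_3+\lambda_1)$, namely 16.

We use the following theorem of Esterov~\cite{Esterov}. Take $n$ finite sets of exponents in a lattice of rank $n$. Suppose that they cannot be shifted into a common proper sublattice, and that for $0<l<n$ no $l$ of them can be shifted into a sublattice of rank $l$. Then the monodromy group of the general system with these exponents is the full symmetric group on its solutions.

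The exponent sets in Eq.~\eqref{eq:sparse} contain the origin and generate the lattice of integer vectors with even sum. The monomials of this lattice determine $(t_e,t_\mu,t_\tau)$ up to an overall sign. Each set spans a plane, and any two span three dimensions. The theorem applies in this lattice, and the monodromy group on the eight pairs $\pm Y$ is $S_8$. It coincides with the Galois group~\cite{Harris}. As $S_8$ is transitive and not solvable, no solution is expressible in radicals.

Finally, $S_8$ acts primitively, so the eight values of $t_e^2$ are either all equal or all different. They cannot be equal, because for fixed $t_e$ the $e\mu$ and $\tau e$ equations leave at most four pairs $(t_\mu,t_\tau)$. Hence $t_e$ takes 16 different values, and the bound on the degree of $Q$ is attained. $\square$

\end{document}
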